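\documentclass[a4paper,10pt]{article}
\usepackage[hmarginratio=1:1, bottom=3.5cm, top=2.5cm]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\title{The index problem in skew braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all pairs $(\kappa,\mu)$ of cardinals that occur as the additive and the multiplicative index of a sub-skew brace. A pair of non-zero cardinals occurs if and only if either $\kappa=\mu$, or both are infinite and satisfy $\kappa\leq 2^\mu$ and $\mu\leq 2^\kappa$. Every such pair occurs in a left brace. This extends the finite-index theorem of Di Matteo and Ferrara \cite{DF} to all cardinals, and it shows that the index of a sub-skew brace cannot be defined in general. We also solve the problem for two-sided skew braces: here the unequal pairs are exactly those with $\aleph_0\leq\mu<\kappa\leq2^\mu$, and they all occur in commutative radical rings.
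\end{abstract}

\section{Introduction}

A sub-skew brace $A$ of a skew brace $B$ is a subgroup of two groups, and so it has an additive index $|B:A|_+$ and a multiplicative index $|B:A|_\circ$. Ever since the index was introduced in \cite{BBEFPT}, it has been unclear whether these two cardinals must agree. Cascella, Properzi and Van Antwerpen showed that they do if both are finite \cite[Theorem~3.3]{CPV}. Di Matteo and Ferrara then showed that it is enough for one of them to be finite \cite[Theorem~3.3]{DF}, and noted that the unrestricted problem remained open \cite[Section~2]{DF}.

In this paper we solve the unrestricted problem. We first prove that infinite indices always satisfy
\[
 |B:A|_+\leq 2^{|B:A|_\circ}
 \qquad\text{and}\qquad
 |B:A|_\circ\leq 2^{|B:A|_+}.
\]
We then prove that there is no other constraint: any two infinite cardinals obeying these inequalities are the indices of a subbrace of some left brace. In particular, either index may be countable while the other is the continuum. No set-theoretic hypothesis beyond ZFC is used. It follows that the equivalence
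\[
 |B:A|_+<\theta\quad\Longleftrightarrow\quad |B:A|_\circ<\theta,
\]
obtained in \cite{DF} for $\theta=\aleph_0$, is valid for an infinite cardinal $\theta$ precisely when $\theta$ is a strong limit.

The two directions require different constructions. A larger additive index can be obtained in a commutative radical ring, by comparing two valuations on a rational function field. A larger multiplicative index, on the other hand, is impossible in any two-sided skew brace. To produce one, we show that every transitive affine action on an abelian group can be lifted to a left brace, and we apply this to an action on the finite sets of odd size in a space of binary sequences.

Section~2 gives the background and the precise statements. The inequalities are proved in Section~3. Section~4 deals with two-sided skew braces, and Section~5 contains the second construction and completes the classification.

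\section{Preliminaries}

A \emph{skew brace} \cite{GV} is a set $B$ with two group operations $+$ and $\circ$ such that
\[
 a\circ(b+c)=a\circ b-a+a\circ c\qquad(a,b,c\in B).
\]
It is a \emph{left brace} \cite{Rump} if $+$ is commutative, and it is \emph{two-sided} if also $(b+c)\circ a=b\circ a-a+c\circ a$ for all $a,b,c$. Every Jacobson radical ring is a two-sided brace under $a\circ b=a+b+ab$. The formula $\lambda_a(b)=-a+a\circ b$ gives an action of $(B,\circ)$ on $(B,+)$ by automorphisms.

A \emph{sub-skew brace}, or a \emph{subbrace} when $B$ is a left brace, is a subset $A$ that is a subgroup for both operations. Its multiplicative cosets have the form
\begin{equation}\label{eq:cosets}
 t\circ A=t+\lambda_t(A)\qquad(t\in B).
\end{equation}
When $|B:A|_+=|B:A|_\circ$, the common value is called the \emph{index} of $A$ in $B$; see \cite[Definition~4.22]{BBEFPT} and \cite[Section~2]{DF}.

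Besides the finite case, equality is known when $A$ is $\lambda$-invariant and when $A\subseteq\ker\lambda$ \cite[Section~3]{CPV}. We are not aware of any earlier example with unequal indices, or of any general comparison between infinite indices. Our main results are the following.

\begin{theorem}\label{thm:main}
For non-zero cardinals $\kappa$ and $\mu$, the following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
 \item some skew brace $B$ has a sub-skew brace $A$ with $|B:A|_+=\kappa$ and $|B:A|_\circ=\mu$;
 \item there is such a pair in which $B$ is a left brace and $A$ is normal in $(B,\circ)$;
 \item either $\kappa=\mu$, or $\kappa$ and $\mu$ are infinite, $\kappa\leq2^\mu$ and $\mu\leq2^\kappa$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:two-sided}
For non-zero cardinals $\kappa$ and $\mu$, the following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
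 \item some two-sided skew brace $B$ has a sub-skew brace $A$ with $|B:A|_+=\kappa$ and $|B:A|_\circ=\mu$;
 \item there is such a pair in which $B$ is a commutative radical ring;
 \item either $\kappa=\mu$, or $\aleph_0\leq\mu<\kappa\leq2^\mu$.
\end{enumerate}
\end{theorem}

Throughout, cardinals are identified with initial ordinals.

\section{Index comparison for arbitrary cardinals}

Following the idea of \cite{DF}, we use \eqref{eq:cosets} to regard the multiplicative cosets of $A$ as a coset partition of the additive group. The covering lemma of Neumann \cite{Neumann} and the packing lemma used there concern only finite indices. We replace them by the following case of the theorems of Ramsey \cite{Ramsey} and Erd\H{o}s--Rado \cite{ER}.

\begin{lemma}\label{lem:ER}
Suppose that the two-element subsets of a set $I$ are coloured with at most $\nu$ colours, and that there is no monochromatic triangle. If $\nu$ is finite, then $I$ is finite. If $\nu$ is infinite, then $|I|\leq2^\nu$.
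\end{lemma}

The use of partition relations in the next lemma is a familiar technique. Part~(i) parallels the bound on the cellularity of a topological group in terms of its index of narrowness \cite[Section~5.4]{AT}; for infinite coverings of groups, compare \cite{FLM}.

\begin{lemma}\label{lem:partition}
Let a group $G$ be the disjoint union of cosets $g_iH_i$, for $i\in I$, and let $\nu$ be a cardinal.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item Suppose that $|G:H_i|\leq\nu$ for all $i$. Then $|I|$ is finite if $\nu$ is finite, and at most $2^\nu$ otherwise.
 \item Suppose that $|I|\leq\nu$. Then every $|G:H_i|$ is finite if $\nu$ is finite, and at most $2^\nu$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $K_i=g_iH_ig_i^{-1}$, so that $g_iH_i=K_ig_i$. Choose maps $f_i,f_i':G\to\nu$ whose non-empty fibres are, respectively, the cosets $xH_i$ and the cosets $K_ix$. Order $I$ linearly and give the pair $i<j$ the colour
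\[
 \bigl(f_i(g_j),\,f_j'(g_i)\bigr)\in\nu\times\nu.
\]
If $i<j<k$ were a monochromatic triangle, then $f_i(g_j)=f_i(g_k)$ and $f_k'(g_i)=f_k'(g_j)$. Thus $g_j^{-1}g_k\in H_i$ and $g_ig_j^{-1}\in K_k$, whence
\[
 g_ig_j^{-1}g_k\in g_iH_i\cap K_kg_k=g_iH_i\cap g_kH_k.
\]
This contradicts disjointness, so Lemma~\ref{lem:ER} applies.

(ii) Fix $i_0\in I$. After a left translation of the partition, we may assume that $g_{i_0}=1$. Let $T$ be a linearly ordered left transversal for $H_{i_0}$, and colour a pair $x<y$ of $T$ by the unique $i$ such that $x^{-1}y\in g_iH_i$. The colour $i_0$ does not occur. If $x<y<z$ were a triangle of colour $i$, then
\[
 y^{-1}z=(x^{-1}y)^{-1}(x^{-1}z)\in H_i\cap g_iH_i.
\]
Hence $g_iH_i=H_i$ would contain $1$, forcing $i=i_0$. Again Lemma~\ref{lem:ER} applies.
\end{proof}

\begin{theorem}\label{thm:bounds}
Let $A$ be a sub-skew brace of a skew brace $B$, and put $\kappa=|B:A|_+$ and $\mu=|B:A|_\circ$. Then either $\kappa$ and $\mu$ are finite and equal, or both are infinite and
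\[
 \kappa\leq2^\mu,\qquad \mu\leq2^\kappa.
\]
\end{theorem}

\begin{proof}
Let $T$ be a left transversal for $A$ in $(B,\circ)$. By \eqref{eq:cosets}, the group $(B,+)$ is the disjoint union of the $\mu$ cosets $t+\lambda_t(A)$ with $t\in T$. Each $\lambda_t(A)$ has additive index $\kappa$. Lemma~\ref{lem:partition} shows that $\kappa$ and $\mu$ are both finite or both infinite, and it gives the two inequalities in the infinite case. In the finite case they are equal by \cite[Theorem~3.3]{CPV}.
\end{proof}

\section{Two-sided skew braces}

Theorem~\ref{thm:two-sided} rests on two facts. The right distributive law improves one inequality of Theorem~\ref{thm:bounds}, while the other cannot be improved even for commutative rings.

\subsection{A bound for the multiplicative index}

\begin{proposition}\label{prop:two-sided}
If $A$ is a sub-skew brace of a two-sided skew brace $B$, then $|B:A|_\circ\leq|B:A|_+$.
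\end{proposition}

\begin{proof}
By Theorem~\ref{thm:bounds}, we may assume that $\kappa=|B:A|_+$ is infinite. For $x\in B$ and $a,s\in A$, the right distributive law gives
\[
 \lambda_{x+a}(s)=-a-x+x\circ s-s+a\circ s=-a+\lambda_x(s)-s+a\circ s.
\]
Hence $\lambda_{x+a}(s)\in A$ if and only if $\lambda_x(s)\in A$. In other words, $A\cap\lambda_x^{-1}(A)$ depends only on the coset $x+A$. Therefore the family
\[
 \mathcal H=\{A\cap\lambda_x^{-1}(A):x\in B\}=\{A\cap\lambda_t(A):t\in B\}
\]
has at most $\kappa$ members. Each member is an additive subgroup of index at most $\kappa^2=\kappa$, so the members of $\mathcal H$ have at most $\kappa$ additive left cosets altogether. By \eqref{eq:cosets}, every multiplicative coset $t\circ A$ contains one of these, namely $t+(A\cap\lambda_t(A))$. Since distinct multiplicative cosets are disjoint, there are at most $\kappa$ of them.
\end{proof}

\subsection{A radical ring of rational functions}

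\begin{proposition}\label{prop:ring}
Let $\aleph_0\leq\mu\leq\kappa\leq2^\mu$. There exist a commutative radical ring $B$ of characteristic $2$ and a subbrace $A$ of $B$ with $|B:A|_+=\kappa$ and $|B:A|_\circ=\mu$.
\end{proposition}

\begin{proof}
Let $\Delta$ be the free abelian group with basis $\{e_\alpha:\alpha<\mu\}$, ordered by the sign of the last non-zero coefficient. Consider the Hahn field $\F_2((t^\Delta))$ of formal series with well-ordered support in $\Delta$ \cite{Hahn}. Its valuation $v$ assigns to a non-zero series the least element of its support. Since $e_\alpha<e_\beta$ for $\alpha<\beta$, this field contains the $2^\mu$ series $\sum_{\alpha\in S}t^{e_\alpha}$ with $S\subseteq\mu$. As $|\Delta|=\mu\leq\kappa\leq2^\mu$, it has a subfield $F$ of cardinality $\kappa$ containing every $t^\delta$. For $c\in F$, we have $v(c)=0$ if and only if $v(c-1)>0$, because the coefficients lie in $\F_2$. Here $v(0)=\infty$.

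Let $s$ be an indeterminate. If the Laurent expansion of $0\neq f\in F(s)$ at $s=0$ has lowest term $cs^n$, put
\[
 \hat v(f)=(n,v(c))\in\Z\times\Delta.
\]
With the lexicographic order on $\Z\times\Delta$ and $\hat v(0)=\infty$, this is a valuation of $F(s)$. The above property of $v$ gives
\begin{equation}\label{eq:residue}
 \hat v(1+f)=0\quad\Longleftrightarrow\quad\hat v(f)>0.
\end{equation}
Define
\[
 B=\{f\in F(s): f\text{ is regular at }s=1\text{ and }f(1)=0\},
 \qquad A=\{f\in B:\hat v(f)>0\}.
\]
Then $B$ is the maximal ideal of the local ring $F[s]_{(s-1)}$, and hence is a commutative radical ring. Clearly $A$ is an additive subgroup.

The map
\[
 (B,\circ)\longrightarrow\Z\times\Delta,\qquad f\longmapsto\hat v(1+f),
\]
is a group homomorphism, and its kernel is $A$ by \eqref{eq:residue}. It is surjective, since $s^n(t^\delta(1-s)+s)$ lies in $1+B$ and has valuation $(n,\delta)$. Thus $A$ is a subbrace and $|B:A|_\circ=|\Z\times\Delta|=\mu$.

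Finally, the elements $c(1-s)/s$ with $c\in F$ form an additive subgroup of $B$ of cardinality $\kappa$. It meets $A$ trivially, because $\hat v(c(1-s)/s)=(-1,v(c))<0$ for $c\neq0$. As $|B|\leq|F(s)|=\kappa$, we obtain $|B:A|_+=\kappa$.
\end{proof}

\begin{remark}
For $(\kappa,\mu)=(2^{\aleph_0},\aleph_0)$, the same proof works with $\Delta=\Z$ and the ordinary Laurent series field $F=\F_2((t))$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:two-sided}]
The implication $(2)\Rightarrow(1)$ is clear, and $(1)\Rightarrow(3)$ follows from Theorem~\ref{thm:bounds} and Proposition~\ref{prop:two-sided}. Assume (3). If $\kappa=\mu$, take an abelian group of cardinality $\kappa$ with zero multiplication, and let $A=\{0\}$. Otherwise apply Proposition~\ref{prop:ring}.
\end{proof}

\section{Subbraces of large multiplicative index}

It remains to treat $\kappa<\mu\leq2^\kappa$. We proceed in two steps. A left brace amounts to a regular affine action on an abelian group, and we first show that a transitive action is enough for our purpose. We then construct a transitive action that preserves a partition into $\mu$ cosets of subgroups of index $\kappa$.

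\subsection{Lifting transitive affine actions}

An \emph{affine action} of a group $\Gamma$ on an abelian group $W$ is an action of the form
\[
 g\cdot w=\pi(g)+gw,
\]
where $(g,w)\mapsto gw$ makes $W$ a $\Z\Gamma$-module and $\pi:\Gamma\to W$ is a cocycle, that is, $\pi(gh)=\pi(g)+g\pi(h)$. A dot will always indicate the affine action, and juxtaposition its linear part. The action is \emph{free} if all point stabilizers are trivial.

Transitive affine actions are the skew bracoids of Martin-Lyons and Truman \cite{MT} with abelian additive group. They showed that a skew bracoid need not be the quotient of a skew brace by a strong left ideal. The next result gives a substitute, in which the acting group is allowed to change.

\begin{theorem}\label{thm:lifting}
Let a group $G$ act affinely and transitively on an abelian group $V$. Then there exist a left brace $B$, a homomorphism $\varphi:(B,\circ)\to G$ and an epimorphism $\rho:(B,+)\to V$ such that
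\[
 \rho(b\circ c)=\varphi(b)\cdot\rho(c)\qquad(b,c\in B).
\]
\end{theorem}

For the proof, define a \emph{partial lift} to be a quadruple $(\Gamma,W,\varphi,\rho)$ in which $\Gamma$ is a group with a free affine action on the abelian group $W$, the map $\varphi:\Gamma\to G$ is a homomorphism, and $\rho:W\to V$ is an epimorphism satisfying $\rho(g\cdot w)=\varphi(g)\cdot\rho(w)$. If $\pi$ is the cocycle of the action on $W$, the last condition is equivalent to
\begin{equation}\label{eq:compatible}
 \rho(gw)=\varphi(g)\rho(w)
 \quad\text{and}\quad
 \rho(\pi(g))=\varphi(g)\cdot0
 \qquad(g\in\Gamma,\ w\in W).
\end{equation}
A partial lift $(\Gamma',W',\varphi',\rho')$ \emph{extends} this one if $\Gamma\leq\Gamma'$, $W\leq W'$, and its action and maps restrict to the given ones.

\begin{lemma}\label{lem:extension}
Every partial lift $(\Gamma,W,\varphi,\rho)$ has an extension $(\Gamma',W',\varphi',\rho')$ such that $W\subseteq\Gamma'\cdot0$.
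\end{lemma}

\begin{proof}
Choose a set $R$ of representatives for the orbits of the affine action on $W$, with $0\in R$. Let $\Gamma'$ be the free product of $\Gamma$ with the free group on symbols $t_r$, for $r\in R\setminus\{0\}$. Form the induced module
\begin{equation}\label{eq:induced}
 W'=\Z\Gamma'\otimes_{\Z\Gamma}W=\bigoplus_{p\Gamma\in\Gamma'/\Gamma}pW,
\end{equation}
where $W$ is identified with $1\otimes W$. The assignments $g\mapsto(\pi(g),g)$ for $g\in\Gamma$ and $t_r\mapsto(r,t_r)$ define a homomorphism $\Gamma'\to W'\rtimes\Gamma'$. Its first coordinate is a cocycle $\pi'$ extending $\pi$, with $\pi'(t_r)=r$. For the resulting affine action, the orbit of $0$ contains $R$ and therefore contains $W$.

Since $G$ is transitive on $V$, we can extend $\varphi$ to $\varphi':\Gamma'\to G$ in such a way that $\varphi'(t_r)\cdot0=\rho(r)$. By \eqref{eq:compatible}, the rule $\rho'(p\otimes w)=\varphi'(p)\rho(w)$ defines an epimorphism $W'\to V$ that extends $\rho$ and respects the linear actions. The maps $\rho'\pi'$ and $p\mapsto\varphi'(p)\cdot0$ are cocycles $\Gamma'\to V$ that agree on $\Gamma$ and on every $t_r$, so they are equal. Hence \eqref{eq:compatible} holds for the new data. It remains to prove that the action on $W'$ is free.

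Every $\gamma\in\Gamma'$ has a unique reduced expression
\[
 \gamma=g_0u_1g_1\cdots u_mg_m,
\]
where $g_j\in\Gamma$, each $u_j$ is a letter $t_r^{\pm1}$, and $g_j\neq1$ whenever $1\leq j<m$ and $u_{j+1}=u_j^{-1}$. Call $m$ the \emph{length} of $\gamma$. For $x\in W'$, let $\|x\|$ be the number of non-zero components of $x$ in \eqref{eq:induced}. We claim that
\begin{equation}\label{eq:growth}
 \|\pi'(\gamma)\|\geq\lfloor(m-1)/2\rfloor.
\end{equation}
For $1\leq j\leq m$, put
\[
 (a_j,b_j)=\begin{cases}(r,0)&\text{if }u_j=t_r,\\ (0,r)&\text{if }u_j=t_r^{-1}.\end{cases}
\]
In both cases $\pi'(u_j)=a_j-u_jb_j$. Set $b_0=a_{m+1}=0$, $p_0=1$ and $p_j=p_{j-1}g_{j-1}u_j$. The cocycle identity gives
\begin{align*}
 \pi'(\gamma)
 &=\sum_{j=0}^m p_j\pi(g_j)+\sum_{j=1}^m(p_{j-1}g_{j-1}a_j-p_jb_j)\\
 &=\sum_{j=0}^m p_j(g_j\cdot a_{j+1}-b_j).
\end{align*}
The cosets $p_j\Gamma$ are distinct, so the terms of the last sum lie in distinct summands of \eqref{eq:induced}.

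Suppose that the $j$th term vanishes, where $1\leq j<m$. Then $g_j\cdot a_{j+1}=b_j$. As both $a_{j+1}$ and $b_j$ lie in $R$, they are equal, and freeness on $W$ gives $g_j=1$. If their common value $r$ were non-zero, we would have $u_j=t_r^{-1}$ and $u_{j+1}=t_r$, which is impossible in a reduced expression. Thus $a_{j+1}=b_j=0$, which means that $u_j$ has exponent $1$ and $u_{j+1}$ has exponent $-1$. This cannot happen for two consecutive values of $j$, and \eqref{eq:growth} follows.

Now suppose that $\gamma\cdot x=x$ for some $x\in W'$. Having a fixed point is invariant under conjugation, so we may assume that $\gamma$ has minimal length $m$ in its conjugacy class. If $m=0$, then $\gamma\in\Gamma$. Its linear part preserves both $W$ and the sum of the other summands of \eqref{eq:induced}, and $\pi(\gamma)\in W$. Hence the component $x_0$ of $x$ in $W$ satisfies $\gamma\cdot x_0=x_0$, and so $\gamma=1$.

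If $m\geq1$, we may conjugate further and assume that $g_0=1$. By minimality, we cannot have both $g_m=1$ and $u_1=u_m^{-1}$. Therefore $\gamma^n$ has length $nm$ for all $n\geq1$. On the other hand, $\gamma^n\cdot x=x$ gives
\[
 \|\pi'(\gamma^n)\|=\|x-\gamma^nx\|\leq2\|x\|.
\]
For large $n$ this contradicts \eqref{eq:growth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lifting}]
Start from the partial lift in which $\Gamma_0$ is trivial, $W_0=V$ and $\rho_0$ is the identity. Lemma~\ref{lem:extension} yields an ascending sequence of partial lifts $(\Gamma_n,W_n,\varphi_n,\rho_n)$ with $W_n\subseteq\Gamma_{n+1}\cdot0$. Their union $(\Gamma,W,\varphi,\rho)$ is a partial lift whose action is transitive as well as free. Thus its cocycle $\pi:\Gamma\to W$ is bijective.

Let $(B,+)=W$ and define $\pi(g)\circ w=g\cdot w$. Then $\pi(g)\circ\pi(h)=\pi(gh)$, so $(B,\circ)$ is a group, which we identify with $\Gamma$. For $b=\pi(g)$ and $c,d\in B$,
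\[
 b\circ(c+d)=b+gc+gd=b\circ c-b+b\circ d.
\]
Hence $B$ is a left brace, and $\varphi$ and $\rho$ have the required property.
\end{proof}

\subsection{An action on finite sets of odd size}

Fix cardinals $\aleph_0\leq\kappa\leq\mu\leq2^\kappa$. Choose a subspace $X$ of the full direct product $\F_2^\kappa$ that has cardinality $\mu$ and contains all unit vectors $e_\alpha$, for $\alpha<\kappa$. The finite subsets of $X$ form an $\F_2$-vector space $M$ under symmetric difference, which we denote by $+$. Let $V$ be the subspace of sets of even size, and let $\Omega=M\setminus V$.

For $x\in X$ and $\alpha<\kappa$, put
\[
 D(x,\alpha)=\{y\in X: y_\beta=x_\beta\text{ for all }\beta<\alpha,\ y_\alpha\neq x_\alpha\}.
\]
For fixed $x$, these sets partition $X\setminus\{x\}$. We shall also use
\begin{equation}\label{eq:E}
 E(x,\alpha)=\{y\in X:y_\beta=x_\beta\text{ for all }\beta\leq\alpha\}
 =X\setminus\bigcup_{\beta\leq\alpha}D(x,\beta).
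\end{equation}
Since each coordinate takes only two values,
\begin{equation}\label{eq:opposite}
 y\in D(x,\alpha)\quad\Longrightarrow\quad D(y,\alpha)=E(x,\alpha).
\end{equation}
The use of first differences to obtain many disjoint cosets of small index is modelled on Uspenskij's example of an $\omega$-narrow group with cellularity $2^{\aleph_0}$; see \cite[Section~5.4]{AT}. Here the cosets must also cover the space and be preserved by a transitive affine group.

\begin{lemma}\label{lem:z}
For every $S\in\Omega$ there is a unique $x\in X$ such that $|S\cap D(x,\alpha)|$ is even for all $\alpha<\kappa$. This element belongs to $S$, and $|S\cap E(x,\alpha)|$ is odd for all $\alpha<\kappa$.
\end{lemma}

\begin{proof}
Suppose that $x$ has the first property. Since $|S|$ is odd, we must have $x\in S$, and \eqref{eq:E} shows that every $|S\cap E(x,\alpha)|$ is odd. If $y\neq x$, then $y\in D(x,\alpha)$ for some $\alpha$, and $|S\cap D(y,\alpha)|$ is odd by \eqref{eq:opposite}. This proves uniqueness.

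Existence is proved by induction on $|S|$, the case of a singleton being clear. If $|S|>1$, let $\alpha$ be the least coordinate that is not constant on $S$. The value of this coordinate splits $S$ into two non-empty sets, $S'$ of odd size and $S''$ of even size. Let $x\in S'$ be the element obtained by induction for $S'$. Then $S''\subseteq D(x,\alpha)$, so $x$ has the required property for $S$.
\end{proof}

Denote the element given by Lemma~\ref{lem:z} by $z(S)$. We now define two kinds of linear maps on $M$. For $x\in X$, let
\[
 \sigma_x(S)=\{x+y:y\in S\}.
\]
For $x\in X$, $\alpha<\kappa$ and a finite set $T\subseteq D(x,\alpha)$ of even size, let
\[
 \tau_{x,\alpha,T}(S)=S+|S\cap E(x,\alpha)|\,T,
\]
where the coefficient is read modulo $2$. All these maps preserve the parity of $|S|$. Each has square equal to the identity; for $\tau_{x,\alpha,T}$ this follows from $T\cap E(x,\alpha)=\varnothing$. Let $G$ be the group they generate.

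\begin{lemma}\label{lem:G}
The group $G$ has the following properties:
\begin{enumerate}[label=\textup{(\roman*)}]
 \item there is a homomorphism $\chi:G\to(X,+)$ such that $z(gS)=\chi(g)+z(S)$ for all $g\in G$ and $S\in\Omega$;
 \item $G$ is transitive on $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Translation by $x$ carries $D(y,\alpha)$ onto $D(x+y,\alpha)$, so $z(\sigma_xS)=x+z(S)$. Next let $\tau=\tau_{x,\alpha,T}$ and $y=z(S)$. We show that $z(\tau S)=y$.

If $y\in D(x,\alpha)$, then $|S\cap E(x,\alpha)|$ is even by \eqref{eq:opposite}, and so $\tau S=S$. Suppose that $y\notin D(x,\alpha)$. The set $D(x,\alpha)$ is defined by prescribing all coordinates up to and including $\alpha$. If $\beta$ is the first coordinate at which $y$ violates this prescription, then $T\subseteq D(x,\alpha)\subseteq D(y,\beta)$. Since $|T|$ is even, adding $T$ to $S$ changes none of the parities of the numbers $|S\cap D(y,\beta')|$, for $\beta'<\kappa$. Hence $z(\tau S)=y$ in both cases.

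It follows that, for each $g\in G$, the element $\chi(g)=z(gS)-z(S)$ is independent of $S$. The resulting map $\chi$ is a homomorphism.

(ii) Let $S\in\Omega$ and $x=z(S)$. If $S\neq\{x\}$, choose $\alpha$ such that $T=S\cap D(x,\alpha)$ is non-empty. By Lemma~\ref{lem:z}, $|T|$ is even and $|S\cap E(x,\alpha)|$ is odd. Therefore
\[
 \tau_{x,\alpha,T}(S)=S\setminus T.
\]
By induction on $|S|$, every orbit in $\Omega$ contains a singleton. The maps $\sigma_x$ permute the singletons transitively.
\end{proof}

\subsection{Completion of the classification}

\begin{proposition}\label{prop:large}
Let $\aleph_0\leq\kappa\leq\mu\leq2^\kappa$. There exist a left brace $B$ and a subbrace $A$, normal in $(B,\circ)$, with $|B:A|_+=\kappa$ and $|B:A|_\circ=\mu$. More precisely, with $X$ as above,
\[
 (B,+)/A\cong\bigoplus_{\alpha<\kappa}\F_2
 \qquad\text{and}\qquad
 (B,\circ)/A\cong X.
\]
\end{proposition}

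\begin{proof}
Let $S_0\in\Omega$ be the singleton consisting of the zero vector of $X$, so that $z(S_0)=0$. By Lemma~\ref{lem:G}, the formula
\[
 g\cdot U=g(U+S_0)+S_0\qquad(g\in G,\ U\in V)
\]
defines a transitive affine action on $V$. Let $B$, $\varphi$ and $\rho$ be given by Theorem~\ref{thm:lifting}. For $b\in B$ we have $\rho(b)=\rho(b\circ0)=\varphi(b)\cdot0$, and hence $\rho(b)+S_0=\varphi(b)S_0$. Lemma~\ref{lem:G} now gives
\begin{equation}\label{eq:key}
 z(\rho(b)+S_0)=\chi(\varphi(b)).
\end{equation}
The map $\rho$ is onto $V$, and $z$ is onto $X$ because $z(\{x\})=x$. Thus $\chi\varphi:(B,\circ)\to X$ is an epimorphism. Let $A$ be its kernel.

Consider the linear map
\[
 \eta:V\longrightarrow\bigoplus_{\alpha<\kappa}\F_2,
 \qquad
 \eta(U)=\bigl(|U\cap D(0,\alpha)|\bmod2\bigr)_{\alpha<\kappa}.
\]
Its values lie in the direct sum because $U$ is finite, and it is surjective because $\eta(\{0,e_\alpha\})=e_\alpha$. Since $S_0$ is disjoint from every $D(0,\alpha)$, the definition of $z$ shows that
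\[
 z(U+S_0)=0\quad\Longleftrightarrow\quad\eta(U)=0.
\]
By \eqref{eq:key}, $A$ is therefore also the kernel of the additive epimorphism $\eta\rho$. Hence $A$ is a subbrace with the stated quotient groups. These have cardinalities $\kappa$ and $\mu$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication $(2)\Rightarrow(1)$ is clear, and $(1)\Rightarrow(3)$ is Theorem~\ref{thm:bounds}. Assume (3). If $\mu\leq\kappa$, then Theorem~\ref{thm:two-sided} supplies an example in which both groups are abelian. If $\kappa<\mu$, apply Proposition~\ref{prop:large}.
\end{proof}

Recall that an infinite cardinal $\theta$ is a \emph{strong limit} if $2^\nu<\theta$ for every cardinal $\nu<\theta$. The least such cardinal is $\aleph_0$, for which the next statement gives the equivalence in \cite[Theorem~3.3]{DF}.

\begin{corollary}
For an infinite cardinal $\theta$, the following are equivalent:
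\begin{enumerate}[label=\textup{(\arabic*)}]
 \item $|B:A|_+<\theta$ implies $|B:A|_\circ<\theta$, for every sub-skew brace $A$ of every skew brace $B$;
 \item $|B:A|_\circ<\theta$ implies $|B:A|_+<\theta$, for every sub-skew brace $A$ of every skew brace $B$;
 \item $\theta$ is a strong limit.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:bounds} shows that (3) implies (1) and (2). If (3) fails, there is a cardinal $\nu$, necessarily infinite, with $\nu<\theta\leq2^\nu$. By Theorem~\ref{thm:main}, both $(\nu,\theta)$ and $(\theta,\nu)$ occur as pairs of indices. Thus (1) and (2) both fail.
\end{proof}

\end{document}
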